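\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{habiro}{Habiro's theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\bd}{\partial}
\newcommand{\e}{\epsilon}

\begin{document}

\title{Kirby calculus for boundary links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every integral homology 3-sphere is obtained by $\pm1$ surgery on a boundary
link. We determine how two such presentations of the same manifold are related.
The analogue for boundary links of the theorem of Habiro (Hoste's conjecture)
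is false, and no finite set of moves supported in balls can repair it. We give
a complete set of moves that stays within boundary links. We then reduce it to
a double band-slide and sixteen local moves, supported in handlebodies of genus
at most four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

This paper has two aims:
\begin{itemize}
\item To decide whether the known moves of Kirby calculus suffice when all
links are required to be boundary links.
\item Since they do not, to find moves that do.
\end{itemize}

Every integral homology 3-sphere is the result of $\pm1$ surgery on a boundary
link in $S^3$; see Garoufalidis and Levine \cite{GL}, who also credit Lescop.
These presentations are the three-dimensional counterpart of products of Dehn
twists along separating curves. They express the Casson invariant as a sum of
knot invariants, one for each component.

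An existence theorem of this kind calls for a uniqueness theorem. For arbitrary
framed links uniqueness is due to Kirby \cite{Ki} and Fenn and Rourke
\cite{FR}, and Martelli \cite{Ma} showed that finitely many moves supported in
balls are enough. For algebraically split links it was conjectured by Hoste
\cite{Ho} and proved by Habiro \cite{Ha}. Other restricted calculi appear in
\cite{GK} and \cite{HW}; in \cite{GK} boundary links are the objects being
presented, and not the surgery links.

Habiro's theorem is the closest earlier result. It joins any two boundary link
presentations of a homology sphere, but the links in between are only known to
be algebraically split. The problem is to stay within boundary links. As we
remember it the question goes back to Habiro, though we have not been able to
confirm this in print. We know of no earlier answer.

\subsection{Framed links and the known moves}

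Manifolds are smooth and oriented, diffeomorphisms preserve orientation, and
homology spheres are integral and three-dimensional. Framings are integral. If
$L$ is a framed link in a 3-manifold $M$, then $M_L$ is the result of surgery.

A framed link in a homology sphere is {\em admissible} if its linking numbers
vanish and its framings are $\pm1$. It is a {\em unit boundary link} if, in
addition, its components bound disjoint Seifert surfaces.

Let $c$ be a $\pm1$-framed knot that bounds a disk $D$. There is a
diffeomorphism $h:M_c\to M$, the identity away from $D$, which gives a full
twist to everything that passes through $D$. Replacing $c\cup L$ by $h(L)$ is
called {\em blowing down} $c$. A {\em Hoste move} is a blow-down of a component
of an admissible link, or its inverse.

A {\em band-slide} takes two adjacent, oppositely directed strands of one
component and slides them in parallel over another component $K$. Seen in
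$M_K$, it passes a band once across the core of the surgery solid torus. It
does not change the linking matrix. We use the following result from \cite{Ha}.

\begin{habiro}
Two admissible links in $S^3$ have diffeomorphic results of surgery if and only
if they are related by isotopies and Hoste moves.
\end{habiro}

Habiro also shows that Hoste moves can be replaced by band-slides together with
the insertion and deletion of split $\pm1$-framed unknots.

Our negative result allows many more moves. A {\em slide} changes one component
by any number of handle slides over the other components, which stay fixed. A
{\em ball move} is a pair $\tau,\tau'$ of framed tangles in a ball, made of
arcs and circles and agreeing near the boundary, such that exchanging $\tau$
and $\tau'$ in any framed link in $S^3$ preserves the result of surgery. The
moves of Fenn and Rourke, of Hoste and of Martelli are instances of ball moves.

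\subsection{Moves on boundary links}
\label{sub.moves}

We use the following moves and their inverses. A move is allowed only when the
links before and after it are both unit boundary links.

\begin{itemize}
\item[(B0)] {\em Stabilization.} Add a split $\pm1$-framed unknot.

\item[(B1)] {\em Double band-slide.} Perform two band-slides of one component
over another one.

\item[(B2)] {\em Twist move of order $m\geq1$.} Let $D$ be a disk that meets
the link only in one component $K$, transversely, in $2m$ points of algebraic
sum zero. Give $c=\bd D$ a framing $\delta=\pm1$. Blowing down $c$ turns $K$
into a knot $K'$. A band-slide of $c$ over $K$ turns $c$ into a knot $c'$. The
move replaces $K'$ by $K\cup c'$.

\item[(B3)] {\em Lantern move.} Let $P$ be a disk with three holes. Let $c$ be
parallel to its outer boundary and let $c_1,c_2,c_3$ be parallel to the inner
ones. There are curves $c_4,c_5,c_6$, each enclosing two holes, whose Dehn
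twists satisfy the lantern relation \cite{Jo}
$$T_c=T_{c_1}^{-1}T_{c_2}^{-1}T_{c_3}^{-1}T_{c_4}T_{c_5}T_{c_6}.$$
In an embedded $P\times I$ that meets the link in $c$, with framing
$\delta=\pm1$, replace $c$ by the link $\Lambda$ formed by $c_1,\dots,c_6$ on
six different levels. The first three have framing $-\delta$ and the last three
have framing $\delta$. Framings are measured against the levels, which are
ordered as the relation or its inverse dictates.
\end{itemize}

Surgery on a level curve with framing $\mp1$ amounts to cutting along the level
and regluing by the twist to the power $\pm1$. Hence
$(P\times I)_c\cong(P\times I)_\Lambda$ relative to the boundary. The other
moves are composed of Kirby moves. So all four preserve the result of surgery.

\subsection{Statement of the results}

The results come in two parts. The first says that the known moves are not
enough. Alexander polynomials are normalized to be symmetric with value $1$ at
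$1$.

\begin{theorem}
\label{thm.no}
Let $\cR$ be a set of ball moves. Let $p$ be the Alexander polynomial of some
knot, and suppose that no circle in a tangle of $\cR$ has Alexander polynomial
$p$.
\begin{itemize}
\item[(a)] Two unit boundary links in $S^3$ that differ by a slide, or by a
move in $\cR$, have the same number of components with Alexander polynomial
$p$.
\item[(b)] The unit boundary links that present any given homology sphere fall
into infinitely many classes under these operations.
\end{itemize}
\end{theorem}

\begin{corollary}
\label{cor.no}
Both forms of Habiro's theorem fail for boundary links, for every homology
sphere. They still fail if all slides and any finite set of ball moves are
added. In particular Martelli's theorem has no analogue for boundary links.
\end{corollary}

For example, give the Whitehead link the framings $+1$ and $-1$. Blowing down
one component or the other gives a trefoil and a figure-eight knot. These
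present the same manifold, but every sequence of Hoste moves between them
leaves the class of boundary links.

The second part supplies a calculus.

\begin{theorem}
\label{thm.yes}
Two unit boundary links in $S^3$ have diffeomorphic results of surgery if and
only if they are related, through unit boundary links, by isotopies and the
moves {\rm (B0)}, {\rm (B1)} and {\rm (B2)}.
\end{theorem}

Each of (B1) and (B2) consists of two of Habiro's moves. We therefore get the
following refinement of his theorem, which is best possible by corollary
\ref{cor.no}.

\begin{corollary}
Two unit boundary links in $S^3$ with diffeomorphic results of surgery are
related by a sequence of Hoste moves and band-slides in which at least one of
any two consecutive links is a boundary link.
\end{corollary}

Finitely many local moves do suffice if we allow handlebodies in place of
balls.

\begin{theorem}
\label{thm.finite}
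Theorem \ref{thm.yes} remains true if {\rm (B2)} is replaced by {\rm (B3)} and
twelve fixed twist moves of order at most two. Thus {\rm (B1)} and sixteen
local moves form a complete set. Each of the sixteen exchanges two fixed framed
links in a handlebody of genus at most four.
\end{theorem}

The twelve moves are constructed in section \ref{sub.finite}. We also record
what is left of the obstruction in theorem \ref{thm.no} once twist moves are
allowed. Put $a_2(p)=p''(1)/2$. For a unit boundary link with components $K_i$
and framings $\e_i$, the Casson invariant of the surgered manifold is
\begin{equation}
\label{eq.casson}
\sum_i\e_i\,a_2(\Delta_{K_i});
\end{equation}
see \cite{AM}, \cite{Ho}, \cite{GL}.

\begin{proposition}
\label{prop.casson}
Let $f(p,\e)$ take values in an abelian group $A$. Suppose that
$\sum_i f(\Delta_{K_i},\e_i)$, for unit boundary links in $S^3$, depends only
on the result of surgery. Then $f(p,\e)=\e\,a_2(p)\,a$ for some $a\in A$.
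\end{proposition}

\subsection{Plan of the proof}

Theorem \ref{thm.no} is proved in section \ref{sec.no}. It rests on the fact
that surgery on a boundary link does not change the Seifert matrix of a
disjoint surface. This goes back to Casson \cite{AM}, and it is extended to
blinks in \cite{GL}.

In section \ref{sec.systems} we turn a sequence of surgeries into a boundary
link, by pushing each Seifert surface off the earlier ones. This use of general
position is familiar from the theory of the Casson invariant. What we add is
that the result is well defined up to our moves. In section \ref{sec.order} we
show that, for an admissible link, it does not depend on the order of the
components. Theorem \ref{thm.yes} then follows from Habiro's theorem.

The proof of theorem \ref{thm.finite} uses three techniques that appear in
\cite{GL}. Separating curves on parallel copies of a surface form a boundary
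link. A disk can be tubed along a knot by means of non-crossing pairs of
points. A twist on three bands can be traded for twists on fewer bands.

\subsection{Questions}

\begin{question}
Are the lantern move and the twist moves of order two both needed in theorem
\ref{thm.finite}? We do not claim that our list is minimal.
\end{question}

\begin{question}
Suppose that two unit boundary links present the same manifold and that all
their components have Alexander polynomial $1$. Are they related by Hoste moves
through boundary links?
\end{question}

\section{An obstruction from Seifert matrices}
\label{sec.no}

\subsection{Linking numbers after surgery}

Let $K$ be a knot with framing $\e=\pm1$ in a homology sphere $M$. For disjoint
closed curves $x,y$ in its complement we have the standard formula
\begin{equation}
\label{eq.lk}
\lk_{M_K}(x,y)=\lk_M(x,y)-\e\,\lk_M(x,K)\,\lk_M(y,K).
\end{equation}

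\begin{lemma}
\label{lem.seifert}
Let $K\cup C$ be a unit boundary link in $S^3$, where $K$ is a knot. Then $K$
has the same Alexander polynomial in $S^3_C$ as in $S^3$.
\end{lemma}

\begin{proof}
Choose disjoint Seifert surfaces. Curves on the surface of $K$, and their
push-offs, have linking number zero with every component of $C$. By
\eqref{eq.lk} the Seifert matrix does not change.
\end{proof}

\subsection{Proof of theorem \ref{thm.no}}

Let $L$ and $L'$ be unit boundary links. Suppose first that they differ by a
slide, which changes $K$ to $K'$ and fixes $C=L-K$. Then $K$ and $K'$ are
isotopic in $S^3_C$. By lemma \ref{lem.seifert} they have the same Alexander
polynomial in $S^3$.

Now suppose that they differ by a ball move in a ball $B$. Let $C\subseteq L$
and $C'\subseteq L'$ consist of the circles of the two tangles. None of these
has Alexander polynomial $p$. Call the remaining components {\em outer}. It
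suffices to match the outer components of $L$ with those of $L'$, preserving
Alexander polynomials.

\medskip
\noindent{\bf Step 1.} {\em There is a bijection $K\mapsto K'$ of outer
components such that $K-B=K'-B$ and $K$, $K'$ have the same framing.}

Let $b_1,\dots,b_k$ be the arcs and circles of $L-B=L'-B$. Add $x_j\in\Z$
twists to the framing along $b_j$, in both links. The new framed links still
differ by the ball move, so they give the same manifold. Their linking matrices
are diagonal. Comparing first homology groups gives
$$\prod_K\Big(\e_K+\sum_{b_j\subset K}x_j\Big)^2
=\prod_{K'}\Big(\e_{K'}+\sum_{b_j\subset K'}x_j\Big)^2,$$
where the products run over outer components and $\e$ denotes the original
framing. This holds for all integers $x_j$, so it is an identity of
polynomials. Unique factorization gives the bijection.

\medskip
\noindent{\bf Step 2.} {\em $K$ and $K'$ have the same Alexander polynomial.}

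Make the following changes to both links, outside $B$. Change the framing of
$K$, and hence that of $K'$, to zero. Add a small $0$-framed meridian to each
other outer component; this cancels the surgery on that component. The two
links still differ by the ball move. So $0$-surgery on $K\subset S^3_C$ is
diffeomorphic to $0$-surgery on $K'\subset S^3_{C'}$. The $0$-surgery on a knot
in a homology sphere determines its Alexander polynomial. Lemma
\ref{lem.seifert} now proves the step, and with it part (a).

\medskip
For (b), take a knot with Alexander polynomial $p$ and an untwisted parallel
copy, with framings $+1$ and $-1$. They bound parallel Seifert surfaces.
Surgery on them is a twist along the annulus between them, so it gives $S^3$.
Adding $n$ split copies of this link to a presentation of a homology sphere
keeps the manifold and increases the number in (a) by $2n$. \qed

\section{Systems of Seifert surfaces}
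\label{sec.systems}

In this section $M$ is any homology sphere. We fix a set of allowed moves,
either that of theorem \ref{thm.yes} or that of theorem \ref{thm.finite}. Both
contain (B0) and (B1).

\subsection{Thin sets}

A {\em system} $F$ in $M$ is a finite disjoint union of connected Seifert
surfaces of knots, each with a sign. Its boundary $\bd F$ is a unit boundary
link, whose framing differs from the surface framing by the sign. We write
$M_F$ for $M_{\bd F}$.

A compact 3-dimensional submanifold is {\em thin} if its components are
handlebodies, balls included. A thin set is a regular neighborhood of a graph.
By general position, any thin set can be isotoped off any other. A regular
neighborhood of a system is thin.

\begin{lemma}
\label{lem.dual}
Let $R$ be a regular neighborhood of a system $F$. Then $R_F\subset M_F$ is a
regular neighborhood of a surface $F^*$ that agrees with $F$ outside the
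surgery tori and is bounded by their cores. If $Z$ is obtained from $R$ by
attaching $1$-handles, then both $Z$ and $Z_F$ are thin.
\end{lemma}

\begin{proof}
The surgery slope meets the Seifert longitude once. So this longitude is also a
longitude of the new solid torus, and an annulus joins it to the core. The rest
follows.
\end{proof}

\begin{definition}
\label{def.S}
Two systems $F,F'$ are {\em related in} a thin set $Z$ if they lie in the
interior of $Z$ and their boundaries, as framed links, are either equal or
differ by an allowed move performed inside $Z$. Let $\cS(M)$ be the set of
systems in $M$ modulo the equivalence generated by this relation, for all $Z$,
and by isotopy. We write $[F]$ for the class of $F$.
\end{definition}

If $[F]=[F']$, then $\bd F$ and $\bd F'$ are related by allowed moves through
unit boundary links. Being related in $Z$ depends only on what happens inside
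$Z$, so it is preserved when $Z$ is embedded in another homology sphere. A
diffeomorphism $g:M\to M'$ induces a bijection $\cS(M)\to\cS(M')$, also denoted
$g$, which depends only on the isotopy class of $g$.

\subsection{Placing one system after another}

Let $F$ and $R$ be as in lemma \ref{lem.dual}. We identify $M-R$ with
$M_F-R_F$.

\begin{lemma}
\label{lem.pass}
If two systems $G_0,G_1\subset M-R$ are isotopic in $M_F$, then
$[F\cup G_0]=[F\cup G_1]$.
\end{lemma}

\begin{proof}
Present $F^*$ as disks with bands, with spine $\Theta$. Each band determines a
meridian disk of $R_F$, transverse to the corresponding edge of $\Theta$. This
disk meets $\bd F^*$ in two points of one component.

Shrink $G_0$ to a narrow neighborhood of a spine, and follow it through the
isotopy. By general position its spine meets $\Theta$ at finitely many times,
each time in one transverse crossing of two edges. Push everything radially
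away from $\Theta$ and out of $R_F$. We find that $G_1$ is obtained from $G_0$
by isotopies in $M-R$ and finitely many passes of a band across one of the
meridian disks.

In such a pass the band crosses the core of one surgery torus twice. In $M$
this is the move (B1). It takes place in a slightly larger neighborhood $R^+$
of $F$, which meets the moving system only in that piece of the band. A
neighborhood of the rest of the moving system is thin and is attached to $R^+$
along two disks. The union is a thin set in which the systems before and after
the pass are related.
\end{proof}

Given a system $G$ in $M_F$, isotope it off $R_F$ and put
$$F*G=[F\cup G]\in\cS(M).$$
By lemma \ref{lem.pass} this does not depend on the isotopy.

\begin{lemma}
\label{lem.star}
\begin{itemize}
\item[(a)] $F*G$ depends only on $F$ and on $[G]\in\cS(M_F)$.
\item[(b)] If $F$ and $F'$ are Seifert surfaces of the same $\pm1$-framed knot
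$K$, then $F*G=F'*G$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $G$ and $G'$ be related in $Z\subset M_F$. Isotope $Z$, with both
systems, off $R_F$. Then $F\cup G$ and $F\cup G'$ are related in $R\cup Z$.

(b) Any two Seifert surfaces of $K$ are related by isotopies fixing $K$ and by
adding and removing tubes. This is \cite[Theorem 8.2]{Li}; the proof uses the
infinite cyclic cover and applies in any homology sphere.

Suppose that $F'$ is isotopic to $F$. The isotopy of the exterior of $K$
extends both to $M$ and to $M_K$. It carries $F\cup G$ to $F'\cup G'$, with
$G'$ isotopic to $G$ in $M_K$, which gives the equality.

Suppose that $F'$ is $F$ with a tube. Then both lie in the set $Z$ formed by
$R$ and one $1$-handle. By lemma \ref{lem.dual} we can isotope $G$ off $Z_F$.
Now $F\cup G$ and $F'\cup G$ have the same boundary, and they lie in the union
of $Z$ and a disjoint neighborhood of $G$.
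\end{proof}

Thus every $\pm1$-framed knot $K\subset M$ defines a map
$$K_*:\cS(M_K)\to\cS(M),\qquad K_*[G]=F*G,$$
where $F$ is any Seifert surface of $K$.

\subsection{Chains}

A {\em chain} in $M$ is an ordered framed link $X=(K_1,\dots,K_n)$ in which
each $K_i$ has framing $\pm1$ in the homology sphere obtained by surgery on
$K_1,\dots,K_{i-1}$. An admissible link is a chain in any order. Define
$$X_*=(K_1)_*\cdots(K_n)_*:\cS(M_X)\to\cS(M).$$
For the empty chain this is the identity. If a chain is divided into two parts
$X,Y$, then $(X,Y)_*=X_*Y_*$, where $Y$ is regarded as a chain in $M_X$.

The construction is natural. If $g:M\to M'$ is a diffeomorphism and
$\hat g:M_X\to M'_{g(X)}$ is the induced one, then
\begin{equation}
\label{eq.natural}
g\,X_*=g(X)_*\,\hat g .
\end{equation}
In particular, if $g$ is a diffeomorphism of $M_X$ isotopic to the identity,
and $Y$ and $g(Y)$ miss the surgery tori, then
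\begin{equation}
\label{eq.isotopy}
(X,Y)_*=(X,g(Y))_*\,\hat g .
\end{equation}

\begin{lemma}
\label{lem.chain}
\begin{itemize}
\item[(a)] If $X$ is the boundary of a system $F$, in any order, then
$X_*[G]=F*G$. In particular $X_*$ is independent of the order, and
$X_*[\emptyset]=[F]$.
\item[(b)] For every chain $X$ there are a system $F$ and a diffeomorphism
$g:M_X\to M_F$ with $X_*=(\bd F)_*\,g$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $F=F_1\cup\dots\cup F_n$ in the given order, and isotope $G$ off
$R_F$. Then $(K_n)_*,\dots,(K_1)_*$ add the surfaces $F_n,\dots,F_1$ one at a
time, and no further isotopy is needed.

(b) Write $X=(K,Y)$. By induction $Y_*=(\bd F')_*g'$ for a system $F'$ in
$M_K$. Choose a Seifert surface $F_1$ of $K$ and isotope $F'$ off a
neighborhood of $F_1^*$. By \eqref{eq.isotopy} we may take $F=F_1\cup F'$.
\end{proof}

The next lemma converts a move into an equality of maps.

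\begin{lemma}
\label{lem.local}
Let the systems $E$ and $E'$ be related in $Z$. Let $k:M_E\to M_{E'}$ be a
diffeomorphism that is the identity on $M-Z$. If $Z_E$, or equivalently
$Z_{E'}$, is thin, then $(\bd E)_*=(\bd E')_*\,k$.
\end{lemma}

\begin{proof}
A system $G$ in $M_E$ can be isotoped off $Z_E$, and then $k(G)=G$. By lemma
\ref{lem.chain}(a) the two sides send $[G]$ to $[E\cup G]$ and $[E'\cup G]$.
These systems are related in the union of $Z$ and a disjoint neighborhood of
$G$.
\end{proof}

For example, let $E$ be a disk with boundary $c$, let $E'$ be empty and let $Z$
be a ball. The move is (B0), and we obtain
\begin{equation}
\label{eq.blow}
c_*=h,
\end{equation}
where $h:M_c\to M$ is the blow-down. In particular $c_*$ is a bijection.

\section{Changing the order of the surgeries}
\label{sec.order}

An admissible link $K\cup J$ of two components in a homology sphere $M$ will be
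called a {\em pair}. It {\em commutes} if $(K,J)_*=(J,K)_*$, as maps
$\cS(M_{K\cup J})\to\cS(M)$. By \eqref{eq.natural} this property is preserved
by diffeomorphisms. Suppose that two neighbors in an ordered admissible link
$X$ commute in the manifold obtained by surgery on the earlier components. Then
they can be exchanged without changing $X_*$.

\subsection{Two lemmas on Seifert surfaces}

\begin{lemma}
\label{lem.tube}
Let $F$ be a Seifert surface of a knot $K\subset M$. Let $S\subset M-K$ be a
Seifert surface of another knot, and suppose that all closed curves on $S$ have
linking number zero with $K$. Then any neighborhood of $F\cup S$ contains a
Seifert surface of $K$ that is disjoint from $S$. Consequently the pair
$K\cup\bd S$ commutes, for all unit framings.
\end{lemma}

\begin{proof}
Take a wedge of circles as a spine of $S$, transverse to $F$ and with its
vertex off $F$. Each circle meets $F$ algebraically zero times. If it meets
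$F$, it contains an arc, missing the vertex, between consecutive intersection
points of opposite sign. Tubing $F$ along this arc removes both points and
keeps $F$ orientable. Repeat until $F$ misses the spine, and then push it off
$S$. The last statement follows from lemma \ref{lem.chain}(a).
\end{proof}

\begin{lemma}
\label{lem.arcs}
Let a disk $D$ meet a knot $K$ transversely in $2m$ interior points of
algebraic sum zero, with $m\geq1$. Then $K$ has a Seifert surface that meets
$D$ in exactly $m$ disjoint arcs in the interior of $D$.
\end{lemma}

\begin{proof}
Choose $m$ disjoint arcs in $D$, each joining a positive point to a negative
one. Let $W$ be the exterior of $K$, and let $u:W\to S^1$ represent linking
number with $K$. On $D\cap W$ this class is dual to the arcs, as one checks on
the inner boundary circles. So we can homotope $u$ until it is a diffeomorphism
on each of these circles and the preimage of $1$ in $D\cap W$ consists of the
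arcs. The circles cut $\bd W$ into annuli. On each annulus, homotope $u$ to a
fibration, relative to the boundary. Finally make $u$ transverse to $1$,
relative to $\bd W\cup(D\cap W)$. Exactly one component of $u^{-1}(1)$ has
boundary. It contains the arcs and extends to the required surface.
\end{proof}

\subsection{Pairs with an unknotted component}

\begin{proposition}
\label{prop.unknot}
Allow the moves of theorem \ref{thm.yes}. Then a pair $K\cup c$ in a homology
sphere $M$ commutes whenever $c$ bounds a disk $D$.
\end{proposition}

\begin{proof}
Let $D$ meet $K$ transversely in $2m$ points. If $m=0$, use lemma
\ref{lem.tube}. Assume that $m\geq1$. Let $h:M_c\to M$ be the blow-down and put
$K'=h(K)$. By \eqref{eq.blow} and \eqref{eq.natural},
\begin{equation}
\label{eq.cK}
(c,K)_*=h\,K_*=K'_*\,\hat h .
\end{equation}
We show in three steps that $(K,c)_*$ is the same map.

\medskip
\noindent{\bf Step 1.} {\em A thin set.}

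Let $F$ be given by lemma \ref{lem.arcs}. It misses $c$, so $F'=h(F)$ is a
Seifert surface of $K'$. It is obtained from $F$ by a full twist of $m$ bands
in a collar of $D$. Let $Z$ be the union of a ball around this collar and a
neighborhood of the rest of $F$. Then $Z$ is a regular neighborhood both of
$F\cup D$ and of $F'\cup D$. The disk $D$ collapses to the $m$ arcs together
with $m-1$ arcs joining them. So $Z$ is a regular neighborhood of $F'$ with
$m-1$ one-handles attached. By lemma \ref{lem.dual}, $Z$ and $Z_{K'}$ are thin.

\medskip
\noindent{\bf Step 2.} {\em A Seifert surface for $c$.}

Two points of $D\cap K$ of opposite sign are consecutive on $K$. Tube $D$ along
the arc of $K$ between them. Repeat with the remaining points, using thinner
and thinner tubes. We get a Seifert surface $S$ of $c$, of genus $m$. It misses
$K$ and lies in a regular neighborhood $H\subset Z$ of $K\cup D$.

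Orient $K$ and let $\phi:H_1(S)\to\Z$ be linking number with $K$. It is onto,
because $S$ contains a meridian of $K$. The diffeomorphisms of $S$ act
transitively on primitive cohomology classes. Hence we can present $S$ as a
disk with $2m$ bands so that $\phi$ is $1$ on the first band and $0$ on the
others.

\medskip
\noindent{\bf Step 3.} {\em The twist move.}

Slide the first band over $K$, inside $H$. This is an isotopy $g$ of $M_K$,
supported in $H_K$. It changes $c$ to $c'=g(c)$ by a band-slide. It adds the
framing curve of $K$ to the core of the band, with whichever sign we choose.
The framing curve has linking number $\pm1$ with $K$. So we can arrange that
all curves on $S'=g(S)$ have linking number zero with $K$.

By lemma \ref{lem.tube}, $K$ has a Seifert surface $F''\subset Z$ disjoint from
$S'$. The systems $F''\cup S'$ and $F'$ are related in $Z$ by a twist move of
order $m$. Apply lemma \ref{lem.local} with $k=\hat h\hat g^{-1}$, and use
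\eqref{eq.isotopy}:
$$(K,c)_*=(K,c')_*\,\hat g=K'_*\,\hat h .$$
Together with \eqref{eq.cK} this proves the proposition.
\end{proof}

\subsection{Proof of theorem \ref{thm.yes}}
\label{sub.yes}

We have seen that the moves preserve the result of surgery. We prove the
converse in three steps.

\medskip
\noindent{\bf Step 1.} {\em Every pair $K\cup J'$ in $S^3$ commutes.}

We use induction on the unknotting number of $J'$. If it is zero, apply
proposition \ref{prop.unknot}. Otherwise there is a disk $D$, meeting $J'$ in
two points of opposite sign, such that a full twist along $D$ lowers the
unknotting number. We may take $D$ to be a narrow neighborhood of an arc
$\gamma$ that joins the two points and misses $K$.

The arc $\gamma$ and one of the two arcs of $J'$ between its ends form a loop.
Isotope $\gamma$ and $D$ through $K$, keeping $J'$ fixed. Each passage changes
the linking number of the loop with $K$ by a sign of our choice, and it does
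not change the effect of the twist on the knot type of $J'$. So we may assume
that this linking number is zero.

Let $J$ be the twisted knot. Frame $c=\bd D$ so that blowing it down turns $J$
back into $J'$. Then $K\cup J\cup c$ is admissible. The following five pairs
commute:
\begin{itemize}
\item $K\cup c$ in $S^3$, $J\cup c$ in $S^3$ and $J\cup c$ in $S^3_K$, by
proposition \ref{prop.unknot}.
\item $K\cup J$ in $S^3$, by induction.
\item $K\cup c$ in $S^3_J$, by lemma \ref{lem.tube}. Indeed, tubing $D$ along
$J$ gives a surface of genus one that misses $K\cup J$. Its homology is
generated by a meridian of $J$ and a curve that follows the loop above. Both
have linking number zero with $K$ in $S^3$. By \eqref{eq.lk} the same holds in
$S^3_J$.
\end{itemize}
Therefore
\begin{align*}
(c,K,J)_*&=(K,c,J)_*=(K,J,c)_*\\
&=(J,K,c)_*=(J,c,K)_*=(c,J,K)_* .
\end{align*}
Since $c_*$ is a bijection, $K\cup J$ commutes in $S^3_c$. The blow-down
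carries this pair to $K\cup J'$.

\medskip
\noindent{\bf Step 2.} {\em For an admissible link $L$ in $S^3$, the map $L_*$
does not depend on the order of the components.}

It suffices to prove
\begin{equation}
\label{eq.prefix}
X_*(K,J)_*=X_*(J,K)_*
\end{equation}
for a chain $X$ in $S^3$ and a pair $K\cup J$ in $S^3_X$. By lemma
\ref{lem.chain}(b) and \eqref{eq.natural}, we may assume that $X=\bd F$ for a
system $F$. By \eqref{eq.natural} again, we may change $K\cup J$ by an isotopy
of $S^3_F$.

First isotope $K\cup J$ off $R_F$. Then push fingers of $K$ and $J$ through the
bands of $F^*$ until both knots have linking number zero, in $S^3_F$, with all
curves on $F^*$. Now regard $K\cup J$ as a link in $S^3-R$. It misses $F$, so
both knots have linking number zero with the components of $X$. By
\eqref{eq.lk}, $X\cup K\cup J$ is admissible. Moreover, linking numbers with
$K$ are not affected by surgery on any of the other components, and likewise
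for $J$.

Let $N$ be a component of $X$. Lemma \ref{lem.tube}, applied to its surface in
$F$, shows that $N\cup K$ and $N\cup J$ commute. This remains true after
surgery on any of the other components. Using Step 1 in the middle, we get
$$(X,K,J)_*=(K,J,X)_*=(J,K,X)_*=(X,J,K)_*,$$
which is \eqref{eq.prefix}.

\medskip
\noindent{\bf Step 3.} {\em Conclusion.}

For an admissible link $L$ in $S^3$ put $\Phi(L)=L_*[\emptyset]\in\cS(S^3)$. By
Step 2 we may compute it in any order. Suppose that $L=c\cup Y$ with $c$
unknotted, and put $c$ first. By \eqref{eq.blow} and \eqref{eq.natural},
$$\Phi(L)=h\,Y_*[\emptyset]=h(Y)_*[\emptyset]=\Phi(h(Y)).$$
So $\Phi$ is invariant under Hoste moves, and it is invariant under isotopy. By
Habiro's theorem it depends only on the diffeomorphism type of $S^3_L$.

If $L=\bd F$, then $\Phi(L)=[F]$ by lemma \ref{lem.chain}(a). Hence
$S^3_F\cong S^3_{F'}$ implies $[F]=[F']$. This means that $\bd F$ and $\bd F'$
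are related by allowed moves through unit boundary links. \qed

\subsection{Proof of theorem \ref{thm.finite}}
\label{sub.finite}

Twist moves were used only in the proof of proposition \ref{prop.unknot}. So it
suffices to prove that proposition with the smaller set of moves. We use
induction on $m$, for all homology spheres at once.

\medskip
\noindent{\bf Step 1.} {\em Twelve twist moves suffice for $m=1,2$.}

The neighborhood $H$ of $K\cup D$ consists of a ball around $D$ and $2m$
one-handles, each containing one arc of $K$. Its genus is $2m$. The triple
$(H,K,D)$ is determined up to diffeomorphism by the cyclic sequence of signs
with which $K$ meets $D$. For $m\leq2$ there are three models:
$$(+,-),\qquad(+,-,+,-),\qquad(+,+,-,-).$$

In each model $H_1(H-K)$ has a basis $\mu,e_1,\dots,e_{2m}$. Here $\mu$ is the
meridian of $K$, and $e_j$ is a loop that runs once over the $j$-th handle and
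over no other. Fix such a basis, and define $\phi_0(\mu)=1$ and
$\phi_0(e_j)=0$. For each $\e,\delta\in\{\pm1\}$, give $c$ the framing
$\delta$, and give $K$ the framing curve on which $\phi_0$ is $\e$. Construct
$S$, $S'$ and $c'$ in the model, once and for all, as in the proof of
proposition \ref{prop.unknot}, with $\phi_0$ in place of linking number. This
defines twelve moves, each of which exchanges fixed framed links $K'$ and
$K\cup c'$ in $H$.

Now take any pair $K\cup c$ with $m=1$ or $2$, and identify its neighborhood
$H$ with a model. A full twist of the $j$-th handle is a diffeomorphism of
$(H,K,D)$. It adds $\pm\mu$ to $e_j$ and fixes the other basis elements. After
composing the identification with such twists, linking number with $K$ equals
$\phi_0$. Then the framings agree with those of one of the twelve models, and
the proof of proposition \ref{prop.unknot} goes through with the corresponding
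move.

\medskip
\noindent{\bf Step 2.} {\em The case $m\geq3$.}

The tubes of $S$ divide the points of $D\cap K$ into $m$ couples of opposite
sign. Divide the couples into three nonempty groups. Choose disjoint subdisks
$D_1,D_2,D_3$ of $D$ containing the three groups, and let $P$ be the rest of
$D$. With thin tubes we have
$$S=P\cup S_1\cup S_2\cup S_3,$$
where $S_i$ is $D_i$ with its own tubes. Put the link $\Lambda$ of (B3) in a
thin copy of $P\times I$, which misses $K$. (We enlarge $P$ slightly, so that
$c$ is in its interior.) Let $k:M_c\to M_\Lambda$ be a diffeomorphism that is
the identity outside $P\times I$. It fixes $K$, and so it induces
$\hat k:M_{K\cup c}\to M_{K\cup\Lambda}$.

Each of the six curves bounds a subsurface of $S$. Taken on their six levels of
$S\times I$, these subsurfaces form a system with boundary $\Lambda$. It is
related to $S$ by (B3), in a regular neighborhood of $S$ in $M_K$. By lemmas
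\ref{lem.dual} and \ref{lem.local},
\begin{equation}
\label{eq.l1}
(K,c)_*=(K,\Lambda)_*\,\hat k .
\end{equation}
The same argument in $M$, with $D$ in place of $S$, gives $c_*=\Lambda_*k$. By
\eqref{eq.natural},
\begin{equation}
\label{eq.l2}
(c,K)_*=(\Lambda,K)_*\,\hat k .
\end{equation}

The components of $\Lambda$ bound disjoint disks on the levels of $D\times I$.
Each disk contains the points of one or two of the groups. So it meets $K$ in
fewer than $2m$ points, of algebraic sum zero, and it survives surgery on the
other components of $\Lambda$. By induction we can move $K$ past the six
components one at a time. Thus $(K,\Lambda)_*=(\Lambda,K)_*$. By \eqref{eq.l1}
and \eqref{eq.l2} the pair $K\cup c$ commutes.

\medskip
The argument of section \ref{sub.yes} now applies without change. Besides (B1)
we have used two stabilizations, two lantern moves and twelve twist moves.
Their supports have genus $0$, genus $3$, and genus $2$ or $4$, respectively.
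\qed

\subsection{Proof of proposition \ref{prop.casson}}

Write $f(p)=f(p,+1)$. Stabilization gives $f(1)=0$. The parallel knots in the
proof of theorem \ref{thm.no}(b) give $f(p,-1)=-f(p)$. Put
$f_n=f(1+n(t-2+t^{-1}))$.

Let $K$ and $K'$ differ by a crossing change, realized by a circle $c$ with
framing $\delta$. Give $K$ and $K'$ the framing $\delta$ as well. The proof of
proposition \ref{prop.unknot} gives a unit boundary link $K\cup c'$ with the
same result of surgery as $K'$, where $c'$ bounds a surface of genus one. By
\eqref{eq.casson}, $a_2(\Delta_{c'})$ equals
$n=a_2(\Delta_{K'})-a_2(\Delta_K)$. Since $c'$ has genus at most one, this
determines $\Delta_{c'}$. Therefore
$$f(\Delta_{K'})-f(\Delta_K)=f_n .$$
The twist knots realize all the polynomials $1+n(t-2+t^{-1})$, and consecutive
ones differ by a crossing change. Hence $f_{n+1}-f_n=f_1$, and so $f_n=nf_1$.
Unknotting an arbitrary knot $K$ now gives $f(\Delta_K)=a_2(\Delta_K)f_1$. \qed

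\end{document}
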